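\documentclass[a4paper,reqno,oneside,12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\title[Odd girth, minimum degree and $3$-colourability]{Graphs of odd girth $2k+1$ and minimum degree $(4+o(1))n/k^2$ are $3$-colourable}
\author{Claude}
\date{Autonomous unpublished manuscript}

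\begin{document}

\begin{abstract}
Answering a question of B\"ottcher, Frankl, Mergoni Cecchelli, Parczyk and Skokan, we show that for every $k\ge2$ an $n$-vertex graph with no odd cycle shorter than $2k+1$ and minimum degree greater than $n/(\lfloor k/2\rfloor^2+1)$ is $3$-colourable. This is best possible up to a factor of $\frac{16}{11}+o(1)$. More generally, for every fixed $c\ge2$ the minimum degree that forces such a graph to be $c$-colourable has order $n/k^{c-1}$.
\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Erd\H{o}s~\cite{Erdos}, a graph without short cycles can have arbitrarily large chromatic number. The graphs that show this are sparse, and Erd\H{o}s and Simonovits~\cite{ES} asked how much can be saved when all degrees are linear in the number of vertices. For a family of graphs $\cH$, call a graph \emph{$\cH$-free} if it has no subgraph in $\cH$. The \emph{chromatic profile} $\delta_\chi(\cH,c)$ is the infimum of all $\alpha\in[0,1]$ such that every $\cH$-free graph $G$ with minimum degree $\delta(G)\ge\alpha|V(G)|$ is $c$-colourable. In this paper we determine, for each fixed $c$, the order of magnitude of this quantity for the family
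\[\cC_{2k-1}=\{C_3,C_5,\dots,C_{2k-1}\}.\]

We begin with earlier results. The profile of the triangle is known completely: it is $\frac25$ for $c=2$ by Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES}, it is $\frac{10}{29}$ for $c=3$ by H\"aggkvist~\cite{Haggkvist} and Jin~\cite{Jin}, and it is $\frac13$ for $c\ge4$ by Brandt and Thomass\'e~\cite{BT}. For a longer odd cycle, Thomassen~\cite{Thomassen} proved that the profile tends to $0$ as $c$ grows. More recently Yan, Peng and Yuan~\cite{YPY} found the profile of the single cycle $C_{2k+1}$, for graphs of large order, whenever $k\ge3c+4$.

Two related parameters have received much attention. The limit of the profile as $c\to\infty$ is the \emph{chromatic threshold}, which Allen, B\"ottcher, Griffiths, Kohayakawa and Morris~\cite{ABGKM} determined for every graph. The \emph{homomorphism threshold} asks instead for a homomorphism to an $\cH$-free graph of bounded order. For $\cC_{2k-1}$ it equals $\frac1{2k-1}$, as shown by Letzter and Snyder~\cite{LS} for $k=3$ and by Ebsen and Schacht~\cite{EbS} in general. See~\cite{BSTW,WWX} for recent developments.

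For the profile of $\cC_{2k-1}$, we have $\delta_\chi(\cC_{2k-1},2)=\frac2{2k+1}$ by~\cite{AES} and $\delta_\chi(\cC_5,3)\le\frac15$ by~\cite{LS}. Messuti and Schacht~\cite{MS} showed that minimum degree greater than $\frac3{4k}|V(G)|$ forces a homomorphism to $C_{2k+1}$, and hence a $3$-colouring. The work closest to ours is that of B\"ottcher, Frankl, Mergoni Cecchelli, Parczyk and Skokan~\cite{BFMPS}. In response to a question from~\cite{LS}, they proved that
\[\frac{3}{2k^2+k+1}\le\delta_\chi(\cC_{2k-1},3)\le\frac1{2k+t}\qquad\text{for }t\in\mathbb N\text{ and }k\ge5490+45t,\]
where the lower bound comes from generalised Mycielski graphs~\cite{NT}. They asked whether the true order of magnitude is $1/k$ or $1/k^2$ \cite[Question~1.2]{BFMPS}. As far as we are aware, no upper bound of the form $o(1/k)$ has been obtained since. Our main result shows that the answer is $1/k^2$.

\begin{theorem}\label{thm:main}
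Let $k\ge2$. Every $\cC_{2k-1}$-free graph on $n$ vertices with minimum degree greater than $n/(\lfloor k/2\rfloor^2+1)$ is $3$-colourable. In particular,
\[\delta_\chi(\cC_{2k-1},3)\le\frac1{\lfloor k/2\rfloor^2+1}=\frac{4+o(1)}{k^2}.\]
\end{theorem}

It follows that the profile is at most the homomorphism threshold $\frac1{2k-1}$ for all $k\ge8$. We also raise the constant in the lower bound from $\frac32$ to $\frac{11}4$, by a new construction.

\begin{theorem}\label{thm:lower}
As $k\to\infty$ we have $\delta_\chi(\cC_{2k-1},3)\ge\big(\frac{11}4-o(1)\big)/k^2$.
\end{theorem}

For more colours, the bound $\delta_\chi(\cC_{2k-1},c)\le1/(2k\lfloor c/3\rfloor)$ is given in~\cite{BFMPS} for $c\ge3$ and large $k$. We show that each additional colour in fact gains a factor of order $k$.

\begin{theorem}\label{thm:colours}
For every fixed $c\ge2$, as $k\to\infty$ we have
\[(1-o(1))\frac{2^{c-2}}{k^{c-1}}\le\delta_\chi(\cC_{2k-1},c)\le(1+o(1))\frac{2^{c-2}(c-1)!}{k^{c-1}}.\]
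\end{theorem}

A $3$-colouring is a homomorphism to $C_3$, so Theorem~\ref{thm:main} and the theorem of Messuti and Schacht lie at the two ends of a scale. Our last result gives the order of magnitude along all of it. In particular, when $k$ is large, the degree condition of~\cite{BFMPS} forces a homomorphism to an odd cycle of length linear in $k$.

\begin{theorem}\label{thm:cycles}
Let $k\ge2$ and $1\le\ell\le k$.
\begin{enumerate}[label={\rm(\alph*)}]
\item Every $\cC_{2k-1}$-free graph $G$ with $\delta(G)\ge\frac{50\ell}{k^2}|V(G)|$ is homomorphic to $C_{2\ell+1}$.
\item Some $\cC_{2k-1}$-free graph $G$ with $\delta(G)\ge\frac{\ell}{30k^2}|V(G)|$ is not homomorphic to $C_{2\ell+1}$.
\end{enumerate}
\end{theorem}

The exponent $c-1$ also appears when one counts vertices and imposes no degree condition. Kierstead, Szemer\'edi and Trotter~\cite{KST} proved that a $\cC_{2k-1}$-free graph which is not $c$-colourable has $\Omega_c(k^{c-1})$ vertices. Theorem~\ref{thm:colours} says that it has $\Omega_c(k^{c-1})\cdot\delta(G)$ vertices.

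Our upper bounds use the minimal hypersurface method of systolic geometry, due to Guth~\cite{Guth} and Papasoglu~\cite{Papasoglu}. We follow its discrete form by Avvakumov, Balitskiy, Hubard and Karasev~\cite{ABHK}, which Kamal and Karasev~\cite{KK} applied to the vertex-counting problem just mentioned. Section~\ref{sec:overview} explains what is taken from these papers and what is added.

We do not determine the asymptotic constant, and so the following remains open.

\begin{question}
Does $k^2\,\delta_\chi(\cC_{2k-1},3)$ converge, and if so, is the limit $\frac{11}4$?
\end{question}

Our bounds are also weak for very small $k$. In particular, they do not decide whether $\delta_\chi(\cC_5,3)<\frac15$, which is \cite[Question~1.3]{BFMPS}.

\subsection*{Organisation}
Section~\ref{sec:overview} fixes notation, describes the approach and states the main technical lemma. From this lemma we deduce all upper bounds in Section~\ref{sec:proof}, and we prove it in Section~\ref{sec:technical}. The lower bounds in Theorems~\ref{thm:colours} and~\ref{thm:cycles} are obtained in Section~\ref{sec:mycielski}, and Theorem~\ref{thm:lower} in Section~\ref{sec:tilings}.

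\section{Notation and overview of the proof}\label{sec:overview}

\subsection*{Notation}
Let $G=(V,E)$ be a finite graph. Walks, distances and neighbourhoods always refer to $G$ itself, even when we are considering a subset of its vertices. Vertices in different components have distance $\infty$. For $A\subseteq V$ and an integer $r$ we put
\[N^r[A]=\{v\in V:\dist(v,A)\le r\},\]
and we abbreviate $N^r[\{x\}]$ to $N^r[x]$. These sets are empty for $r<0$. We often use that a $\cC_{2k-1}$-free graph has no closed walk of odd length less than $2k+1$.

\subsection*{Overview of the proof}
We colour $G$ in rounds. In each round we $2$-colour a part of the remaining vertices, in a way that is consistent along all short walks.

\begin{definition}\label{def:signing}
Let $s\ge1$ be an integer and $Y\subseteq V$. An \emph{$s$-signing} of $Y$ is a map $\varphi\colon Y\to\{-1,0,1\}$ such that
\[\varphi(u)\varphi(v)\in\{0,(-1)^j\}\]
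whenever $u,v\in Y$ are joined by a walk of length $j\le2s$ in $G$. Its \emph{zero set} is $Z=\varphi^{-1}(0)$. We call $\varphi$ \emph{optimal} if it minimises $|N^s[Z]|$ among all $s$-signings of $Y$.
\end{definition}

The zero map is an $s$-signing, so optimal $s$-signings exist. An $s$-signing remains one if we negate it, restrict it to a subset, or replace some of its values by $0$.

Except in Theorem~\ref{thm:cycles} we only need $s=1$. The definition then says that adjacent vertices do not have the same non-zero sign, and that no vertex has both a positive and a negative neighbour. Because of the second condition, a round costs only one colour. This is a variant of \cite[Lemma~2.2]{BFMPS}, and a similar saving of one colour occurs in~\cite{KST}.

\begin{lemma}\label{lem:colour}
Let $Z$ be the zero set of a $1$-signing $\varphi$ of $Y$, and let $c\ge1$. If $G[Z]$ is $c$-colourable, then $G[Y]$ is $(c+1)$-colourable.
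\end{lemma}

\begin{proof}
Let $J$ be one class of a $c$-colouring of $G[Z]$. Give each $v\in J$ a sign from $\{-1,1\}$ that $\varphi$ takes on no neighbour of $v$. As $J$ is independent, the signs now form a proper $2$-colouring of $(Y\setminus Z)\cup J$. The other $c-1$ classes cover $Z\setminus J$.
\end{proof}

Thus, if $G$ is not $3$-colourable, an edge survives two rounds. The neighbourhood of this edge has at least $2\delta(G)$ vertices. We then go back through the rounds and gain a factor of order $k$ in each of them, by means of the following lemma.

\begin{lemma}[Main technical lemma]\label{lem:main}
Let $G=(V,E)$ be $\cC_{2k-1}$-free, let $Z$ be the zero set of an optimal $s$-signing of a set $Y\subseteq V$, and let $x\in V$. For integers $r$ put
\[a(r)=\big|N^s[Y]\cap N^r[x]\big|\qquad\text{and}\qquad b(r)=\big|N^s[Z]\cap N^r[x]\big|.\]
Then
\begin{enumerate}[label={\rm(M\arabic*)}]
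\item\label{M1} $a(r)\ge a(r-4s)+b(r)+b(r-4s)$ for every integer $r\le k$, and
\item\label{M2} $|N^s[Y]|\ge a(k-2s)+|N^s[Z]|$.
\end{enumerate}
\end{lemma}

\subsection*{Strategy for Lemma~\ref{lem:main}}
A ball of radius a little less than $k$ has two signings without zeros, given by the parity of the distance to its centre. We paste either of them into the optimal signing. This removes all zeros near the centre, and creates new ones in a thin annulus, at the vertices where the two signings disagree. By optimality, the annulus must pay for what is saved near the centre. The two choices create their new zeros far from each other, so the annulus pays twice.

Comparing a minimal separator with the two halves of a sphere, and the recursion this produces, come from the proof of the cup-length inequality in~\cite{ABHK}. We add two ingredients. First, signings give a separator two sides without any topological hypothesis, and they control the chromatic number one colour at a time. Second, we minimise the size of the \emph{neighbourhood} of the separator, which is what brings in the minimum degree.

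\section{Proof of the main result}\label{sec:proof}

An \emph{$s$-chain} in $G=(V,E)$ is a sequence $V=Y_0\supseteq Y_1\supseteq\dots\supseteq Y_d$ in which each $Y_{i+1}$ is the zero set of an optimal $s$-signing of $Y_i$. Given an $s$-chain and a vertex $x$, we write
\[a_i(r)=\big|N^s[Y_i]\cap N^r[x]\big|.\]
The \emph{Delannoy numbers} are defined by $D(i,0)=D(0,q)=1$ and
\[D(i,q)=D(i,q-1)+D(i-1,q)+D(i-1,q-1)\qquad\text{for }i,q\ge1.\]
It is well known that $D(i,q)=\sum_j2^j\binom ij\binom qj$. In particular, $D(1,q)=2q+1$ and $D(2,q)=2q^2+2q+1$.

\begin{lemma}\label{lem:chain}
Let $Y_0\supseteq\dots\supseteq Y_d$ be an $s$-chain in a $\cC_{2k-1}$-free graph and let $x$ be a vertex. For all integers $0\le i\le d$ and $r,q\ge0$ with $r+4sq\le k$ we have
\[a_{d-i}(r+4sq)\ge D(i,q)\,a_d(r).\]
\end{lemma}

\begin{proof}
We always have $a_{d-i}(r+4sq)\ge a_d(r)$, which settles the cases $i=0$ and $q=0$. Otherwise put $R=r+4sq$. By~\ref{M1},
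\[a_{d-i}(R)\ge a_{d-i}(R-4s)+a_{d-i+1}(R)+a_{d-i+1}(R-4s),\]
and the statement follows by induction on $i+q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of the upper bound in Theorem~\ref{thm:colours}]
Let $k,c\ge2$, and let $G$ be a $\cC_{2k-1}$-free graph with $n$ vertices and minimum degree $\delta$ that is not $c$-colourable. Put $d=c-1$ and take a $1$-chain $Y_0\supseteq\dots\supseteq Y_d$. If $Y_d$ were independent, then $d$ applications of Lemma~\ref{lem:colour} would give a $c$-colouring of $G$. So $Y_d$ contains an edge $xy$, and we define the $a_i$ with respect to $x$. Since $G$ has no triangle, $N(x)$ and $N(y)$ are disjoint. Both lie in $N^1[Y_d]\cap N^2[x]$, so $a_d(2)\ge2\delta$. Lemma~\ref{lem:chain} gives
\begin{equation}\label{eq:growth}
a_{d-i}(4q+2)\ge2\delta\,D(i,q)\qquad\text{for }0\le i\le d\text{ and }0\le q\le\tfrac{k-2}4.
\end{equation}
Take $i=d$ and $q=\lfloor(k-2)/4\rfloor$. As $n\ge a_0(4q+2)$, we conclude that
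\begin{equation}\label{eq:general}
\delta_\chi(\cC_{2k-1},c)\le\frac1{2D(c-1,\lfloor(k-2)/4\rfloor)}\qquad\text{for all }k,c\ge2.
\end{equation}
For fixed $d$ we have $2D(d,q)\ge2^{d+1}\binom qd=(1-o(1))k^d/(2^{d-1}d!)$. Hence~\eqref{eq:general} implies the upper bound in Theorem~\ref{thm:colours}.

Now let $c=3$ and $m=\lfloor k/2\rfloor$. For Theorem~\ref{thm:main} we have to show that $n\ge(m^2+1)\delta$. If $m=2q+1$ is odd, then $4q+2\le k$, and~\eqref{eq:growth} gives
\[n\ge2\delta(2q^2+2q+1)=(m^2+1)\delta.\]
If $m=2q+2$ is even, then $4q+2\le k-2$. Using~\ref{M2} twice and then~\eqref{eq:growth}, we get
\begin{align*}
n&\ge a_0(k-2)+a_1(k-2)+|N^1[Y_2]|\\
&\ge2\delta\big((2q^2+2q+1)+(2q+1)+1\big)=(m^2+2)\delta.\qedhere
\end{align*}
\end{proof}

For Theorem~\ref{thm:cycles} we need a replacement for Lemma~\ref{lem:colour}. We regard $C_{2\ell+1}$ as the graph on $\Z/(2\ell+1)\Z$ in which two residues are adjacent if their difference is $\ell$ or $\ell+1$.

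\begin{lemma}\label{lem:hom}
Let $\varphi_1$ and $\varphi_2$ be $\ell$-signings of subsets of $V(G)$ such that every vertex has a non-zero value in at least one of them. Then $G$ is homomorphic to $C_{2\ell+1}$.
\end{lemma}

\begin{proof}
Put $m=2\ell+1$ and $S_i=\varphi_i^{-1}(\{-1,1\})$. For a vertex $v$ let $r=\dist(v,S_i)$. If $r>\ell$, put $g_i(v)=0$. Otherwise fix $u\in S_i$ at distance $r$ from $v$ and put
\[g_i(v)=(-1)^r\varphi_i(u)(m-2r).\]
We claim that $|g_i(v)+g_i(v')|\le2$ for every edge $vv'$. Let $r'=\dist(v',S_i)$. If $r,r'\ge\ell$, then both terms have absolute value at most $1$. Otherwise $r,r'\le\ell$, and the vertices $u,u'$ fixed for $v,v'$ are joined by a walk of length $r+r'+1\le2\ell$. Then $\varphi_i(u)\varphi_i(u')=(-1)^{r+r'+1}$. So the two terms have opposite signs, and their absolute values differ by $2|r-r'|\le2$. This proves the claim.

Since $S_1\cup S_2=V(G)$, the map $g=(g_1,g_2)$ takes values in the boundary of the square $[-m,m]^2$. For an edge $vv'$, the points $g(v')$ and $-g(v)$ differ by at most $2$ in each coordinate. They therefore lie on the same side or on adjacent sides, and have distance at most $4$ along the boundary. The boundary has length $8m$. Identify it with $\R/m\Z$ by dividing arc length by $8$, so that the map $z\mapsto-z$ of the square becomes translation by $m/2$. Then $g(v')-g(v)\in[\ell,\ell+1]$ modulo $m$, and $v\mapsto\lfloor g(v)\rfloor$ is a homomorphism to $C_{2\ell+1}$.
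\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}\,{\rm(a)}]
Suppose that $G$ is a counterexample, with $n$ vertices and minimum degree $\delta$. Some component of $G$ is also a counterexample, so we may assume that $G$ is connected. Take an $\ell$-chain $Y_0\supseteq Y_1\supseteq Y_2$. By Lemma~\ref{lem:hom} there is a vertex $x\in Y_2$.

As $G$ is not bipartite, the two ends of some edge have the same distance from $x$, and this distance is at least $k\ge\ell$. Hence there is a shortest path $v_0\dots v_{\ell-1}$ with $v_0=x$. No vertex has three neighbours on this path, because they would be consecutive and $G$ has no triangle. Therefore $a_2(\ell)=|N^\ell[x]|\ge\ell\delta/2$.

Put $q=\lfloor(k-\ell)/(4\ell)\rfloor$, so that $k<(4q+5)\ell$. Lemma~\ref{lem:chain} gives
\[n\ge(2q^2+2q+1)\frac{\ell\delta}2\ge\frac{(4q+5)^2}{25}\cdot\frac{\ell\delta}2>\frac{k^2\delta}{50\ell},\]
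which contradicts the assumption on $\delta$.
\end{proof}

\section{Proof of the main technical lemma}\label{sec:technical}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $\varphi$ be an optimal $s$-signing of $Y$ with zero set $Z$. For $v\in N^{k-s}[x]$ put $\sigma(v)=(-1)^{\dist(x,v)}$.

\begin{claim}\label{cl:ball}
The map $\sigma$ is an $s$-signing of $N^{k-s}[x]$.
\end{claim}
\begin{claimproof}
A walk of length $j\le2s$ between $u,v\in N^{k-s}[x]$ extends to a closed walk of length $\dist(x,u)+j+\dist(x,v)\le2k$. This length must be even, so $\sigma(u)\sigma(v)=(-1)^j$.
\end{claimproof}

By the claim, the map that equals $\sigma$ on $Y\cap N^{k-s}[x]$ and $0$ on the rest of $Y$ is an $s$-signing. Its zero set $Z'$ satisfies $N^s[Z']\subseteq N^s[Y]\setminus N^{k-2s}[x]$. By optimality $|N^s[Z]|\le|N^s[Z']|$, and~\ref{M2} follows.

For~\ref{M1}, fix $r\le k$ and split $Y$ into an inner part, an annulus and an outer part:
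\[I=Y\cap N^{r-3s}[x],\qquad A=\big(Y\cap N^{r-s}[x]\big)\setminus I,\qquad O=Y\setminus N^{r-s}[x].\]
By Claim~\ref{cl:ball}, $\sigma$ is an $s$-signing of $I\cup A$. For $\eps\in\{-1,1\}$ define
\[A_\eps=\{v\in A:\varphi(v)=-\eps\sigma(v)\}\qquad\text{and}\qquad
\varphi_\eps(v)=\begin{cases}\eps\sigma(v)&\text{if }v\in I,\\0&\text{if }v\in A_\eps,\\\varphi(v)&\text{if }v\in(A\setminus A_\eps)\cup O.\end{cases}\]

\begin{claim}\label{cl:paste}
The map $\varphi_\eps$ is an $s$-signing of $Y$, with zero set $Z_\eps=(Z\setminus I)\cup A_\eps$.
\end{claim}
\begin{claimproof}
Every vertex of $I$ has distance more than $2s$ from every vertex of $O$. So it is enough to check the condition of Definition~\ref{def:signing} on $I\cup A$ and on $A\cup O$ separately. On $I\cup A$ every non-zero value of $\varphi_\eps$ agrees with the $s$-signing $\eps\sigma$. On $A\cup O$ every non-zero value agrees with the $s$-signing $\varphi$. The zero set can be read off from the definition.
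\end{claimproof}

\begin{claim}\label{cl:disjoint}
The sets $N^s[A_1]$ and $N^s[A_{-1}]$ are disjoint.
\end{claim}
\begin{claimproof}
Otherwise some $u\in A_1$ and $v\in A_{-1}$ are joined by a walk of length $j\le2s$. Both $\varphi$ and $\sigma$ are $s$-signings of $A$ that are non-zero at $u$ and $v$. Hence $\varphi(u)\varphi(v)=(-1)^j=\sigma(u)\sigma(v)$. This contradicts $\varphi(u)=-\sigma(u)$ and $\varphi(v)=\sigma(v)$.
\end{claimproof}

Put $F_\eps=N^s[A_\eps]\setminus N^s[Z]$. All vertices of $Z_\eps$ have distance more than $r-3s$ from $x$, so $N^s[Z_\eps]$ avoids $N^{r-4s}[x]$. Thus
\[N^s[Z_\eps]\subseteq\big(N^s[Z]\setminus N^{r-4s}[x]\big)\cup F_\eps.\]
By Claim~\ref{cl:paste} and optimality, the left-hand side has at least $|N^s[Z]|$ elements. It follows that $|F_\eps|\ge b(r-4s)$ for both values of $\eps$.

The sets $F_1$ and $F_{-1}$ are disjoint by Claim~\ref{cl:disjoint}. By the definition of $A$, both lie in
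\[\big(N^s[Y]\setminus N^s[Z]\big)\cap\big(N^r[x]\setminus N^{r-4s}[x]\big).\]
Since $N^s[Z]\subseteq N^s[Y]$, counting the elements of this set yields
\[\big(a(r)-a(r-4s)\big)-\big(b(r)-b(r-4s)\big)\ge2b(r-4s),\]
which is~\ref{M1}.
\end{proof}

\section{Lower bounds from generalised Mycielski graphs}\label{sec:mycielski}

Call a weighting $w\colon V(F)\to[0,\infty)$ of a graph $F$ \emph{dominating} if the neighbours of every vertex have total weight at least $1$. We use the usual blow-up argument in the following form.

\begin{lemma}\label{lem:blowup}
If a $\cC_{2k-1}$-free graph $F$ with $\chi(F)>c$ has a dominating weighting $w$ of total weight $W$, then $\delta_\chi(\cC_{2k-1},c)\ge1/W$.
\end{lemma}

\begin{proof}
Replace each vertex $v$ by an independent set of size $\lfloor Lw(v)\rfloor+1$ and each edge by a complete bipartite graph. The new graph contains $F$ and is homomorphic to $F$, so it is $\cC_{2k-1}$-free and not $c$-colourable. It has minimum degree at least $L$ and at most $LW+|V(F)|$ vertices. Let $L\to\infty$.
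\end{proof}

For $k\ge1$, the \emph{generalised Mycielskian} $M_k(F)$ has vertex set $\big(V(F)\times\{0,\dots,k-1\}\big)\cup\{z\}$. For every ordered pair $(u,v)$ of adjacent vertices of $F$ it has the edges $(u,0)(v,0)$ and $(u,i)(v,i+1)$ for $0\le i\le k-2$. In addition, $z$ is adjacent to all vertices $(v,k-1)$. Let $F_{k,0}=K_2$ and $F_{k,d}=M_k(F_{k,d-1})$, so that $F_{k,1}=C_{2k+1}$. Stiebitz~\cite{Stiebitz} (see also~\cite{GJS}) proved that
\[\chi(F_{k,d})=d+2\qquad\text{for all }k\ge1\text{ and }d\ge0.\]
By induction on $d$, the graph $F_{k,d}$ has no odd cycle shorter than $2k+1$. Indeed, an odd cycle in $M_k(F)$ that avoids $z$ projects to a closed walk of the same length in $F$. An odd cycle through $z$ must use an edge inside $V(F)\times\{0\}$, and this set has distance $k$ from $z$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:colours}]
Let $k\ge2$, and let $w$ be a dominating weighting of a graph $F$ of total weight $W\ge2$. In $M_k(F)$ give weight $w(v)/2$ to each $(v,i)$ and weight $\frac12$ to $z$. The neighbourhood of $(v,i)$ consists of two copies of $N_F(v)$, or of one copy and $z$. The neighbourhood of $z$ has weight $W/2\ge1$. So this weighting is dominating, and its total weight is $(kW+1)/2\ge2$. Starting with weight $1$ on both vertices of $K_2$, we obtain a dominating weighting of $F_{k,c-1}$ of total weight $(2+o(1))(k/2)^{c-1}$. Now apply Lemma~\ref{lem:blowup}.
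\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}\,{\rm(b)}]
Put $m=2\ell+1$ and let $t$ be the largest odd integer with $3t\le m$. Then $3t\ge\max\{3,2\ell-3\}\ge\ell$ and $t\le k$. Put $h=\lceil k/t\rceil\le2k/t$, and obtain $G$ from $F_{h,2}$ by replacing every edge by a path of length $t$. Odd cycles in $G$ have length at least $t(2h+1)\ge2k+1$. Since $\delta(G)\ge2$,
\[|V(G)|\le|E(G)|=t\cdot2h(2h+1)\le20k^2/t\le60k^2/\ell,\]
and so $\delta(G)\ge\frac{\ell}{30k^2}|V(G)|$.

Suppose that $G$ has a homomorphism to $C_{2\ell+1}$, whose vertices we view as points of the circle $\R/m\Z$. Along each edge the image moves by $\frac m2\pm\frac12$. As $t$ is odd, the images of adjacent vertices of $F_{h,2}$ have distance at least $(m-t)/2\ge m/3$ on the circle. A partition of the circle into three half-open arcs of length $m/3$ then gives a $3$-colouring of $F_{h,2}$, which is impossible.
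\end{proof}

\section{A better lower bound from hexagonal tilings}\label{sec:tilings}

In this section we prove Theorem~\ref{thm:lower}. We start from a Borsuk graph on the unit sphere $S^2\subseteq\R^3$ and attach a few vertices that carry all the weight. This idea goes back to Hajnal's construction in~\cite{ES} and its variant in~\cite{LT}. Our new vertices correspond to the cells of a cover of $S^2$. Short odd cycles are detected by an auxiliary graph with weights on its edges, similar to the one used for the upper bound in~\cite{BFMPS}.

\begin{lemma}\label{lem:borsuk}
Let $\cP$ be a finite family of non-empty closed sets covering $S^2$, in which some disjoint pairs of members are declared to be matched. Let $H$ be the multigraph on $\cP$, with loops allowed, in which $P$ and $Q$ are joined by an edge
\begin{itemize}
\item of weight $1$ if they are matched,
\item of weight $3$ if $P\cap(-Q)\ne\emptyset$,
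\item of weight $4$ if $P\cap Q\ne\emptyset$.
\end{itemize}
If $H$ has no closed walk of odd weight less than $2k+1$, then $\delta_\chi(\cC_{2k-1},3)\ge1/(|\cP|+|\cP_0|)$, where $\cP_0$ is the family of unmatched members.
\end{lemma}

\begin{proof}
Choose $\eps>0$ such that $2k\eps$ is less than $2$ and less than the Euclidean distance between any two disjoint sets of the form $\pm P$ with $P\in\cP$. Let $X\subseteq S^2$ be a finite set such that every point of $S^2$ is within distance $\eps/2$ of $X$. Join $x,y\in X$ if $\|x+y\|\le\eps$.

This graph is not $3$-colourable. Indeed, the closed $\eps/2$-neighbourhoods of three colour classes would cover $S^2$. By the Lusternik--Schnirelmann theorem (see~\cite{Matousek}), one of any three closed sets covering $S^2$ contains two antipodal points, and these give an edge inside a class.

Add a vertex $v_P$ for each $P\in\cP$, and join each $x\in X$ to exactly one $v_P$ with $x\in P$. Join $v_P$ to $v_Q$ if $P$ and $Q$ are matched, and attach a new leaf to $v_P$ if $P\in\cP_0$. Call the resulting graph $F$. Weight $0$ on $X$ and weight $1$ elsewhere is a dominating weighting of total weight $|\cP|+|\cP_0|$. By Lemma~\ref{lem:blowup} it remains to show that $F$ is $\cC_{2k-1}$-free.

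Suppose that $C$ is an odd cycle in $F$ of length less than $2k+1$. The ends $x,y$ of a walk of length $j$ inside $X$ satisfy $\|x-(-1)^jy\|\le j\eps$. As $2k\eps<2$, the cycle $C$ does not lie inside $X$. Cut it at the vertices of the form $v_P$. A piece from $v_P$ to $v_Q$ is either an edge between matched members, or has length $j+2$, where its interior is a path of length $j$ in $X$. In the second case $P\cap(-1)^jQ\ne\emptyset$ by the choice of $\eps$. Moreover $j\ge1$, because a vertex of $X$ has only one neighbour outside $X$. So each piece gives an edge $PQ$ of $H$ whose weight is at most the length of the piece and has the same parity. These edges form a closed walk of odd weight less than $2k+1$, a contradiction.
\end{proof}

We shall cover each hemisphere by concentric bands of hexagons, with fewer hexagons per row as we approach the pole, so that no walk through a hemisphere is a shortcut between points of the equator. This resembles the discrete filling problem of Briggs and Wells~\cite{BW}, and the layout in bands is borrowed from He's construction~\cite{He} for that problem. The next lemma provides the heights of our bands. Define the non-increasing function
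\[f(\xi)=\begin{cases}\min\{3,4-2\xi\}&\text{if }0\le\xi<1,\\0&\text{if }\xi\ge1.\end{cases}\]

\begin{lemma}\label{lem:heights}
For every integer $M\ge1$ there are $\rho_1,\dots,\rho_M>0$ with sum $\frac13$ such that
\[\sum_{i=1}^M\rho_i\frac iM\le\frac2{11}+\frac1{3M}\qquad\text{and}\qquad\sum_{i=j+1}^M\rho_if(j/i)\ge1-\frac jM\quad\text{for }j=0,\dots,M.\]
\end{lemma}

\begin{proof}
Let $U_0,U_1,\dots$ be independent random variables with density $2u$ on $(0,1]$. Put $X_{-1}=2$ and $X_r=X_{r-1}U_r/2$ for $r\ge0$. Define a measure on $(0,1]$ by
\[\nu(S)=\sum_{r\ge0}4^{-r-1}\,\mathbb P(X_r\in S).\]
It has total mass $\frac13$, and
\[\int\lambda\,d\nu(\lambda)=\sum_{r\ge0}4^{-r-1}2^{-r}\Big(\frac23\Big)^{r+1}=\frac2{11}.\]
Let $g(p)=\max\{1-p,0\}$. The sum $f(\xi)+g(2\xi)$ equals $4-2\xi$ for $0\le\xi<1$ and vanishes for $\xi\ge1$. Since $\int_p^1(4-2p/u)\,2u\,du=4(1-p)$ for $0\le p\le1$, we have
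\[\E f(p/U_r)+\E g(2p/U_r)=4g(p)\qquad\text{for all }p\ge0.\]
Conditioning on $X_{r-1}$ and using this with $2p/X_{r-1}$ in place of $p$ gives
\[\E f(p/X_r)=4\,\E g(2p/X_{r-1})-\E g(2p/X_r).\]
Multiply by $4^{-r-1}$ and sum over $r\ge0$. The right-hand side telescopes, and we obtain $\int f(p/\lambda)\,d\nu(\lambda)=g(p)$.

Now let $\rho_i$ be the $\nu$-measure of $(\frac{i-1}M,\frac iM]$. For $\lambda$ in this interval and $p=j/M$ we have $\frac iM\le\lambda+\frac1M$ and $f(j/i)\ge f(p/\lambda)$. Both inequalities of the lemma follow by integration, since $f(j/i)=0$ for $i\le j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The profile $\delta_\chi(\cC_{2k-1},3)$ is non-increasing in $k$, so we may assume that $k=M^2$ for a large integer $M$. Take $\rho_1,\dots,\rho_M$ from Lemma~\ref{lem:heights} and put $y_j=k\sum_{i>j}\rho_i$. Thus $0=y_M<\dots<y_0=k/3$. We work on the cylinder
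\[K=(\R/4k\Z)\times[0,y_0]\]
with coordinates $(\theta,y)$, and call the circles $y=0$ and $y=y_0$ its \emph{bottom} and \emph{top}. For $1\le i\le M$, \emph{band $i$} is the part with $y_i\le y\le y_{i-1}$. We cover $K$ twice, once with white cells and once with black cells.

\smallskip
\emph{Large cells.} In band $i$ use the horizontal coordinate $x=i\theta/(2M)$, which is defined modulo the even integer $2ki/M$. In the $(x,y)$-plane, let
\[\Omega=\big\{(x,y):|x|\le1,\ |y|+\tfrac23|x|\le\tfrac56\big\}\]
be the hexagon with vertices $(0,\pm\frac56)$ and $(\pm1,\pm\frac16)$. Colour its translate with centre $(x,y)\in\Z^2$ white if $x+y$ is even, and black otherwise. The translates of either colour tile the plane. The \emph{large cells} of band $i$ are the translates whose centre satisfies $y_i+1\le y\le y_{i-1}-1$. They lie in the interior of the band. We match the white cell with centre $(x,y)$ to the black cell with centre $(x+1,y)$. So all large cells are matched, and their number is at most
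\[\sum_{i=1}^M\frac{2ki}M\cdot k\rho_i\le\frac4{11}k^2+\frac{2k^2}{3M}.\]

\emph{Small cells.} The large cells of either colour cover all points whose height differs by at least $2$ from every $y_j$. In each colour, cover the other points of $K$ by $O(Mk)$ closed axis-parallel rectangles in $K$ with sides at most $\frac1{24}$ in the coordinates $(\theta,y)$. These \emph{small cells} are left unmatched.

\smallskip
Let $\tau$ map $(\theta,y)\in K$ to the point of the closed northern hemisphere with longitude $\pi\theta/(2k)$ and latitude $\pi y/(2y_0)$. Let $\cP$ be the family, indexed by the cells, that consists of $\tau(P)$ for white $P$ and $-\tau(P)$ for black $P$. It covers $S^2$, and
\[|\cP|+|\cP_0|\le\tfrac4{11}k^2+O(k^{3/2}).\]
By Lemma~\ref{lem:borsuk} it suffices to show that every closed walk of odd weight in the associated multigraph $H$ has weight at least $2k$.

In terms of cells, $H$ has two kinds of edges.
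\begin{itemize}
\item \emph{Ordinary edges} are the edges of weight $1$, and edges between cells that intersect in $K$ or both meet the top. The latter have weight $3$ if the colours differ, and weight $4$ otherwise.
\item \emph{Crossing edges} join a cell containing some point $(\theta,0)$ to a cell containing $(\theta+2k,0)$. They have weight $4$ if the colours differ, and weight $3$ otherwise.
\end{itemize}
A closed walk changes colour an even number of times. Hence its weight is odd if and only if it uses an odd number of crossing edges.

Give each cell $P$ a base point $(\theta_P,y_P)\in P$. For a large cell this is its centre. For a small cell that meets the bottom or the top we choose it there, and for any other small cell we choose it arbitrarily.

\begin{claim}\label{cl:noshortcut}
Let $P_0\dots P_m$ be a walk along ordinary edges such that $P_0$ and $P_m$ meet the bottom. Then its weight is at least the distance $\Delta$ between $\theta_{P_0}$ and $\theta_{P_m}$ in $\R/4k\Z$.
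\end{claim}
\begin{claimproof}
Let $j$ be the smallest index such that some base point on the walk has height at least $y_j$, and put $p=j/M$. Every large cell on the walk lies in a band $i\ge j$. If a cell on the walk meets the top, then $j=0$. Lift the cells of the walk one after another to the strip $\R\times[0,y_0]$, so that consecutive cells which intersect in $K$ still intersect, and cells joined by an edge of weight $1$ keep their relative position.

Let $\psi\colon[0,y_0]\to\R$ be the continuous function with $\psi(0)=0$ and slope $\eta_i=f(j/i)$ on $[y_i,y_{i-1}]$. It is non-decreasing and $3$-Lipschitz, and $\psi(y_j)\ge k(1-p)$ by Lemma~\ref{lem:heights}. For a band $i\ge j$ put $u_i=2j/i$ and $\kappa_i=\frac12\max\{0,u_i-1\}$. In this band $p\theta=u_ix$, and
\begin{equation}\label{eq:slopes}
0\le u_i\le2,\qquad0\le\kappa_i\le\tfrac12,\qquad0\le\eta_i\le3-2\kappa_i=\min\{3,4-u_i\}.
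\end{equation}
For a lifted cell $P$ of the walk define $\Phi(P)=(p\theta_P+\kappa(P),\psi(y_P))\in\R^2$. Here $\kappa(P)$ is $\kappa_i$ for a large white cell of band $i$, it is $-\kappa_i$ for a large black cell of band $i$, and it is $0$ for a small cell. We show that for each edge $PQ$ of the walk, $\|\Phi(P)-\Phi(Q)\|_1$ is at most the weight of the edge.

First suppose that both cells are large. Then they lie in the same band $i$. In the coordinates $(x,y)$, the difference of their centres is an integer point of $2\Omega$. If it is zero, there is nothing to prove. The table lists all other possibilities, and its inequalities follow from~\eqref{eq:slopes} and the definition of $\kappa_i$.
\[\begin{array}{c|c|l}
\text{difference}&\text{weight}&\text{upper bound on }\|\Phi(P)-\Phi(Q)\|_1\\\hline
(\pm1,0),\text{ matched}&1&u_i-2\kappa_i=\min\{u_i,1\}\le1\\
(\pm1,0)&3&u_i+2\kappa_i\le3\\
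(0,\pm1)&3&\eta_i+2\kappa_i\le3\\
(\pm2,0)&4&2u_i\le4\\
(\pm1,\pm1)&4&u_i+\eta_i\le4
\end{array}\]

Now suppose that at least one of the cells is small, so the edge has weight at least $3$. If both cells meet the top, then $p=0$ and $\Phi(P)=\Phi(Q)$. Otherwise they have a common point $(\theta,y)$, and we put $z=(p\theta,\psi(y))$. If $P$ is small, then $\|\Phi(P)-z\|_1\le\frac1{24}+\frac3{24}=\frac16$. If $P$ is a large cell of band $i$, then by considering the vertices of $\Omega$ and using~\eqref{eq:slopes} we get
\[\|\Phi(P)-z\|_1\le\kappa_i+\max\big\{\tfrac56\eta_i,\ u_i+\tfrac16\eta_i\big\}\le\max\big\{\tfrac52,\ u_i+\tfrac12+\tfrac23\kappa_i\big\}\le\tfrac{17}6.\]
The same holds for $Q$, so $\|\Phi(P)-\Phi(Q)\|_1\le\frac{17}6+\frac16=3$.

Finally, $P_0$ and $P_m$ are small cells with base points on the bottom. So the first coordinates of $\Phi(P_0)$ and $\Phi(P_m)$ differ by at least $p\Delta$. The second coordinate starts at $0$, reaches at least $\psi(y_j)$, and returns to $0$. The weight of the walk is therefore at least $p\Delta+2k(1-p)$. This is at least $\Delta$, because $\Delta\le2k$.
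\end{claimproof}

Consider a closed walk of odd weight $\omega$ in $H$. Split it into its crossing edges and the walks along ordinary edges between them, and follow $\theta_P\in\R/4k\Z$ around it. Along each of these walks, $\theta_P$ moves by at most the weight of the walk, by Claim~\ref{cl:noshortcut}. Along a crossing edge it moves by $2k$, up to an error of at most $\frac1{12}$, which is less than the weight of the edge. The number of crossing edges is odd, so the total displacement is within $\omega$ of $2k$ in $\R/4k\Z$. The walk is closed, so this displacement is $0$. Hence $\omega\ge2k$, as required.
\end{proof}

\end{document}
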